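\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E\,}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}^d}
\newcommand{\cE}{\mathcal E}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Intrinsic volumes of ellipsoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusakova, Spodarev and Zaporozhets proved that the intrinsic volumes of an ellipsoid $\cE\subset\R^d$ with semiaxes $a_1,\dots,a_d$ are given, for $k=1,\dots,d$, by
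\[
V_k(\cE)=\kappa_k\sum_{i=1}^d a_i^2s_{k-1}(a_1^2,\dots,a_{i-1}^2,a_{i+1}^2,\dots,a_d^2)
\int_0^\infty\frac{t^{k-1}\,\dd t}{(a_i^2t^2+1)\prod_{j=1}^d\sqrt{a_j^2t^2+1}}.
\]
We obtain this result for all $k$ at once, straight from the Steiner formula. The ellipsoid and the unit ball are dilated by independent random factors, and the mean volume of their sum is computed in two ways. No curvatures, mixed discriminants or integrals over the sphere are involved.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\B$ be the unit ball of $\R^d$, let $|\cdot|_d$ stand for the volume, and put $\kappa_k:=\pi^{k/2}/\Gamma(\frac k2+1)$. The \emph{intrinsic volumes} $V_0(K),\dots,V_d(K)$ of a non-empty compact convex set $K\subset\R^d$ are defined by the \emph{Steiner formula}
\begin{equation}\label{eq:Steiner}
|K+r\B|_d=\sum_{k=0}^d\kappa_{d-k}V_k(K)\,r^{d-k},\qquad r\ge0,
\end{equation}
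see \cite[Chapter 4]{Sch14}. They do not change under rigid motions, so every ellipsoid may be taken in the form
\[
\cE=A\B,\qquad A=\diag(a_1,\dots,a_d),\qquad a_1,\dots,a_d>0.
\]

The surface area of $\cE$ can be written as a hypergeometric function of the semiaxes (see, e.g., \cite{Riv07}), and $V_k(\cE)$ is proportional to the mean volume of a Gaussian parallelotope \cite{KZ12}. Gusakova, Spodarev and Zaporozhets \cite{GSZ} reduced every $V_k(\cE)$ to one-dimensional integrals. Their formula is the starting point of the recent proof by Myroshnychenko, Tatarko and Yaskin \cite{MTY26} that ellipsoids with equal intrinsic volumes are congruent; the case $d=3$ had been settled in \cite{PT20}.

The purpose of this note is to give a short and elementary proof of that formula. To state it, we write $s_m$ for the elementary symmetric polynomial of degree $m$, with $s_0=1$, and
\[
\ba^i:=(a_1^2,\dots,a_{i-1}^2,a_{i+1}^2,\dots,a_d^2),\qquad i=1,\dots,d.
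\]

\begin{theorem}[{\cite[Theorem 1]{GSZ}}]\label{thm:main}
If $1\le k\le d$, then
\[
V_k(\cE)=\kappa_k\sum_{i=1}^d a_i^2s_{k-1}(\ba^i)
\int_0^\infty\frac{t^{k-1}}{(a_i^2t^2+1)\prod_{j=1}^d\sqrt{a_j^2t^2+1}}\,\dd t.
\]
\end{theorem}

We know of two earlier routes to Theorem~\ref{thm:main}, and both go through the curvature of the boundary. The proof in \cite{GSZ} represents mixed volumes by mixed discriminants of Hessians of support functions. It evaluates these by means of block determinants and a summation over permutations, and then converts the resulting integrals over the sphere into one-dimensional ones. Kabluchko, Marynych and Prochno \cite{KMP26} determine the curvature measures of weighted $\ell_p$-balls. For $p=2$ and $k\le d-1$ this gives a different expression for $V_k(\cE)$, see \eqref{eq:KMP} below, which an integration by parts from \cite[Section 3]{MTY26} turns into the one above.

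We shall read Theorem~\ref{thm:main} off a generating function.

\begin{theorem}\label{thm:gen}
If $\lambda>0$, then
\begin{equation}\label{eq:gen}
\sum_{k=0}^d\frac{V_k(\cE)}{\kappa_k}\,\lambda^k
=1+\sum_{i=1}^d\int_0^\infty
\frac{\lambda a_i^2\prod_{j\ne i}(1+\lambda a_j^2t)}{(a_i^2t^2+1)\prod_{j=1}^d\sqrt{a_j^2t^2+1}}\,\dd t.
\end{equation}
\end{theorem}

Both sides of \eqref{eq:gen} are the mean volume of $\lambda S\cE+R\B$, where $R$ and $S$ are independent Rayleigh variables. The left-hand side comes from \eqref{eq:Steiner}. The right-hand side comes from integrating the probability that this random set covers a given point. The only geometric fact needed to find that probability is the following consequence of the Cauchy--Schwarz inequality.

\begin{proposition}\label{prop:cover}
Let $\by\in\R^d\setminus\{0\}$ and $\tau,\rho\ge0$. Then
\[
\by+\tau A^2\by\in\rho\,\cE+\|\by\|\B
\qquad\text{if and only if}\qquad
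\rho\ge\tau\|A\by\|.
\]
\end{proposition}

Several ingredients are borrowed. Averaging the Steiner formula over a Rayleigh radius is the classical way to represent the Wills functional $\sum_kV_k$, see Hadwiger \cite{Had75} and Vitale \cite{Vit96}. Writing a point as $\by+\tau A^2\by$ is the usual Lagrange multiplier description of the projection onto an ellipsoid \cite{Kis94}, also familiar from Tikhonov regularization \cite{Han92}. The Gaussian integral with which our computation ends also concludes the proof of \cite[Proposition 4]{GSZ}, where the idea is credited to \cite{MTY20}. The step that appears to be new is to dilate the ellipsoid at random as well. This makes the covering probability explicit and its integral over $\R^d$ Gaussian.

Section~\ref{sect:Examples} illustrates Theorem~\ref{thm:main} and is not used afterwards. In Section~\ref{sect:Basic} we average the Steiner formula, and in Section~\ref{sect:Proofs} we prove the three statements above.

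\section{Examples}\label{sect:Examples}

Put $P:=a_1\cdots a_d$. For $k=d$ all the coefficients $a_i^2s_{d-1}(\ba^i)$ are equal to $P^2$, and the $d$ integrands in Theorem~\ref{thm:main} add up to a derivative. This gives the expected value
\[
V_d(\cE)=\kappa_dP^2\int_0^\infty\frac{\dd}{\dd t}\bigg(\prod_{j=1}^d\frac{t}{\sqrt{a_j^2t^2+1}}\bigg)\dd t=\kappa_dP.
\]

Next, let the ball and the ellipsoid exchange their roles. The polar ellipsoid $\cE^o=A^{-1}\B$ satisfies $\cE+r\B=rA(\cE^o+r^{-1}\B)$ for $r>0$. Applying \eqref{eq:Steiner} to both sides, we get the duality relation of \cite[Proposition 4.8]{KZ16},
\[
\kappa_{d-k}V_k(\cE)=P\,\kappa_kV_{d-k}(\cE^o).
\]
For $0\le k\le d-1$, evaluate $V_{d-k}(\cE^o)$ by Theorem~\ref{thm:main}. The $i$-th coefficient in the sum is $P^{-2}s_k(\ba^i)$, and after the substitution $t\to1/t$ we arrive at
\begin{equation}\label{eq:KMP}
V_k(\cE)=\kappa_k\sum_{i=1}^d a_i^2s_{k}(\ba^i)
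\int_0^\infty\frac{t^{k+1}}{(a_i^2t^2+1)\prod_{j=1}^d\sqrt{a_j^2t^2+1}}\,\dd t.
\end{equation}
This is the case $p=2$ of \cite[Theorem 2.7]{KMP26}.

\section{Basic facts from convex geometry}\label{sect:Basic}

For $\rho>0$ we have $\rho\,\cE+r\B=\rho\,(\cE+\frac r\rho\B)$, so that \eqref{eq:Steiner} can be written as
\begin{equation}\label{eq:Steiner2}
|\rho\,\cE+r\B|_d=\sum_{k=0}^d\kappa_{d-k}V_k(\cE)\,\rho^kr^{d-k}.
\end{equation}
Let $R$ and $S$ be independent positive random variables with the Rayleigh distribution
\[
\P(R\ge r)=\P(S\ge r)=e^{-\pi r^2},\qquad r\ge0.
\]
As $\pi R^2$ is standard exponential, $\E R^m=\E S^m=\pi^{-m/2}\Gamma(\frac m2+1)=1/\kappa_m$ for $m=0,1,\dots$ Now put $r=R$ and $\rho=\lambda S$ in \eqref{eq:Steiner2}, where $\lambda>0$, and take expectations:
\begin{equation}\label{eq:mean}
\sum_{k=0}^d\frac{V_k(\cE)}{\kappa_k}\,\lambda^k
=\E|\lambda S\cE+R\B|_d
=\int_{\R^d}\P(\bx\in\lambda S\cE+R\B)\,\dd\bx.
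\end{equation}
The second equality is Tonelli's theorem.

\section{Proofs}\label{sect:Proofs}

\subsection{Proof of Theorem~\ref{thm:gen}}
We compute the probability in \eqref{eq:mean} for a fixed $\bx\ne0$. For $t\ge0$ define $\by=\by(t)\neq0$ by
\[
\bx=\by+\lambda tA^2\by,\qquad\text{that is,}\qquad y_j=\frac{x_j}{1+\lambda a_j^2t},\quad j=1,\dots,d.
\]
As $t$ runs from $0$ to $\infty$, the length $r:=\|\by\|$ decreases from $\|\bx\|$ to $0$, with
\[
r\,\frac{\dd r}{\dd t}=-\sum_{i=1}^d\frac{\lambda a_i^2y_i^2}{1+\lambda a_i^2t}<0.
\]
For this $r$, Proposition~\ref{prop:cover} with $\tau=\lambda t$ and $\rho=\lambda S$ gives
\[
\P(\bx\in\lambda S\cE+r\B)=\P(S\ge t\|A\by\|)=e^{-\pi t^2\|A\by\|^2}.
\]
If $R\ge\|\bx\|$, then $\bx$ is covered whatever $S$ is. Hence, conditioning on $R$ and passing from the variable $r$ to $t$,
\begin{align*}
\P(\bx\in\lambda S\cE+R\B)
&=e^{-\pi\|\bx\|^2}+\int_0^{\|\bx\|}\P(\bx\in\lambda S\cE+r\B)\,2\pi re^{-\pi r^2}\,\dd r\\
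&=e^{-\pi\|\bx\|^2}+\sum_{i=1}^d\int_0^\infty\frac{\lambda a_i^2}{1+\lambda a_i^2t}\;
2\pi y_i^2\prod_{j=1}^de^{-\pi(a_j^2t^2+1)y_j^2}\,\dd t.
\end{align*}

It remains to integrate over $\bx\in\R^d$. The first term contributes $1$. In the other terms the integrand is non-negative, so we may integrate over $\bx$ first. For fixed $t$, passing from $\bx$ to $\by$ just rescales the coordinates, and $\dd\bx=\prod_{j=1}^d(1+\lambda a_j^2t)\,\dd\by$. Since $\int_\R e^{-\pi bz^2}\dd z=b^{-1/2}$ and $\int_\R2\pi z^2e^{-\pi bz^2}\dd z=b^{-3/2}$ for $b>0$, we have
\[
\int_{\R^d}2\pi y_i^2\prod_{j=1}^de^{-\pi(a_j^2t^2+1)y_j^2}\,\dd\bx
=\frac{\prod_{j=1}^d(1+\lambda a_j^2t)}{(a_i^2t^2+1)\prod_{j=1}^d\sqrt{a_j^2t^2+1}}.
\]
The factor $1+\lambda a_i^2t$ cancels, and \eqref{eq:mean} becomes \eqref{eq:gen}. \qed

\subsection{Proof of Proposition~\ref{prop:cover}}
If $\rho\ge\tau\|A\by\|$, then $\tau A^2\by=A(\tau A\by)\in\rho\,\cE$, while $\by\in\|\by\|\B$. Conversely, suppose that $\by+\tau A^2\by=A\bu+\bv$ with $\|\bu\|\le\rho$ and $\|\bv\|\le\|\by\|$. Taking the scalar product with $\by$, we get
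\[
\|\by\|^2+\tau\|A\by\|^2=\langle\bu,A\by\rangle+\langle\bv,\by\rangle\le\rho\|A\by\|+\|\by\|^2.
\]
Since $A\by\ne0$, this means that $\rho\ge\tau\|A\by\|$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Insert the expansion
\[
\lambda\prod_{j\ne i}(1+\lambda a_j^2t)=\sum_{k=1}^d s_{k-1}(\ba^i)\,t^{k-1}\lambda^k
\]
into \eqref{eq:gen}. The resulting integrals converge, because their integrands are $O(t^{k-d-3})$ as $t\to\infty$. Thus both sides of \eqref{eq:gen} are polynomials in $\lambda$, and the equality of their coefficients of $\lambda^k$ is the assertion. \qed

\end{document}
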